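\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The infinite tree is extremal in large degree]{Extremal regular bipartite graphs: in large degree the infinite tree is the minimizer for every target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any graph on $q$ vertices, possibly with loops. For every $d\geq q^{C_0}$, where $C_0$ is an absolute constant, we determine
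$$\inf_G \hom(G,A)^{1/v(G)},$$
where $G$ runs over the $d$--regular bipartite graphs. The infimum is the Bethe value, which is a power of an operator norm of $A$. Every sequence with girth tending to infinity approaches it. Apart from degenerate targets, a sequence approaches it only if it converges locally to the infinite $d$--regular tree.

The limit theorem extends to every non-negative symmetric matrix $A$ and all $d\geq d_0(A)$. Thus Csikv\'ari's question on the existence of this limit has a positive answer for every target in all but finitely many degrees. The main tools are a comparison with covering graphs and an entropy maximization over subgraphs.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ and a non-negative symmetric matrix $A$ let
$$Z(G,A)=\sum_{\sigma}\prod_{uv\in E(G)}A(\sigma_u,\sigma_v),$$
where $\sigma$ runs over the colorings of $V(G)$ by the indices of $A$. If $A$ is the adjacency matrix of a graph, possibly with loops, this is the number $\hom(G,A)$ of homomorphisms. The graph $G$ is always simple. We write $v(G)$, $e(G)$ and $g(G)$ for its number of vertices, number of edges and girth, and $\mathcal{G}^b_d$ for the family of $d$--regular bipartite graphs.

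D.~Galvin and P.~Tetali \cite{GT} proved that $K_{d,d}$ maximizes $\hom(G,A)^{1/v(G)}$ in $\mathcal{G}^b_d$, whatever the target $A$ is. No such general theorem has been available for the infimum. P.~Csikv\'ari \cite{Cs} used $2$-lifts to show that for several families of targets the infimum is approached by graphs of large girth. In this sense the minimizer is the infinite $d$--regular tree $\T=\T_d$. His families include the independent sets and the Widom--Rowlinson configurations. Like the earlier results of N.~Ruozzi \cite{Ru}, they rely on sign conditions or correlation inequalities.

Proper colorings show what is missing. The two basic facts are the following.

\begin{Th}[P. Csikv\'ari and Z. Lin \cite{CL}; A. Bandyopadhyay and D. Gamarnik \cite{BG}]\label{known}
Every $G\in\mathcal{G}^b_d$ satisfies $\hom(G,K_q)^{1/v(G)}\geq q(1-1/q)^{d/2}$. If $q\geq d+1$, then the two sides are asymptotically equal as $g(G)\to\infty$.
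\end{Th}

For fixed $q$ and large $d$ this bound tends to $0$, and the tree has many Gibbs measures. It is then not even clear that all bipartite graphs of large girth have the same exponential number of colorings. Csikv\'ari \cite[Problem 9.2]{Cs} asked whether
\begin{equation}\label{limit}
\lim_{i\to\infty}Z(G_i,A)^{1/v(G_i)}
\end{equation}
exists for every $A$ and every sequence $G_i\in\mathcal{G}^b_d$ with $g(G_i)\to\infty$.

The limit is known to exist for two-spin models \cite{DM,SS}, for the ferromagnetic Potts model \cite{DMSS,BBC}, and for matrices close enough to a constant that Dobrushin's condition holds \cite{BCKL}. More recently, A.~Montanari and M.~Ren \cite{MR} proved locality of the Ising free energy under a spectral condition. I.~Narang \cite{Na} developed low temperature expansions on graphs of large girth for a class of models containing the hard-core and ferromagnetic Potts models.

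In this paper we solve both the extremal problem and the limit problem for an arbitrary target graph, once the degree is large. The answer is the following quantity.

\begin{Def}
Let $d'=d/(d-1)$. For a non-zero non-negative symmetric matrix $A$ let
$$\kappa=\max\bigl\{f^TAg\ :\ f,g\geq0,\ \|f\|_{d'}=\|g\|_{d'}=1\bigr\},\qquad \Lambda_d(A)=\kappa^{d/2}.$$
\end{Def}

This is the Bethe prediction for bipartite graphs. Its expression as a norm is due to A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda \cite{GSV}, who obtained it in their study of random regular bipartite graphs.

A sequence $(G_i)$ has \emph{essentially large girth} if, for every $k$, the number of $k$-cycles in $G_i$ is $o(v(G_i))$. For $d$--regular graphs this is Benjamini--Schramm convergence to $\T$. In the following theorems $C_0$ is an absolute constant and $q\geq2$ is an integer.

\begin{Th}\label{main}
Let $A$ be a graph with at most $q$ vertices and at least one edge, loops allowed, and let $d\geq q^{C_0}$.

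\noindent(a) Every $G\in\mathcal{G}^b_d$ satisfies $\hom(G,A)\geq\Lambda_d(A)^{v(G)}$.

\noindent(b) If $G_i\in\mathcal{G}^b_d$ has essentially large girth, then $\hom(G_i,A)^{1/v(G_i)}\to\Lambda_d(A)$. Hence
$$\inf_{G\in\mathcal{G}^b_d}\hom(G,A)^{1/v(G)}=\Lambda_d(A).$$

\noindent(c) Suppose that no component of $A$ is a complete bipartite graph or a complete graph with all loops. Then every $G\in\mathcal{G}^b_d$ satisfies
$$\hom(G,A)\geq\Lambda_d(A)^{v(G)}\exp\Bigl(\sum_C q^{-d|C|}\Bigr),$$
where $C$ runs over the cycles of $G$. In particular, only sequences of essentially large girth approach the infimum.
\end{Th}

For weighted targets the bound on $d$ also involves the gap below the largest entry.

\begin{Def}
A non-negative symmetric matrix is \emph{$q$-separated} if its order is at most $q$, its largest entry is $1$, and every entry different from $1$ is at most $1-1/q$.
\end{Def}

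The graphs of Theorem~\ref{main} are $q$-separated. Every non-zero non-negative symmetric matrix is a multiple of a $q$-separated matrix for some $q$. So the next theorem applies to every matrix for all large $d$.

\begin{Th}\label{conv}
Let $A$ be $q$-separated and let $d\geq q^{C_0}$. If $G_i\in\mathcal{G}^b_d$ and $g(G_i)\to\infty$, then the limit \eqref{limit} exists and equals $\Lambda_d(A)$.
\end{Th}

The upper bound in these results needs neither regularity nor bipartiteness.

\begin{Th}\label{upper}
Let $A$ be $q$-separated, let $d\geq q^{C_0}$ and let $\eps>0$. If $G$ has maximum degree at most $d$, and its girth is large enough in terms of $A,q,d,\eps$, then
$$\ln Z(G,A)\leq e(G)\ln\kappa+\Bigl(v(G)-\frac{2e(G)}{d}\Bigr)\ln q+\eps v(G).$$
\end{Th}

We do not settle Csikv\'ari's question when $d$ is small compared with $q$.

\subsection{Methods.}
In large degree a typical coloring locally uses a largest complete bipartite subgraph of $A$. This picture comes from \cite{GT,EG}, and we borrow the term \emph{dominant pattern} from \cite{PS}.

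For the lower bound we expand around one dominant pattern, as is done for expanders in \cite{JKP}. Theorem~\ref{main}(a) leaves no room for an error term, so we compare the expansion of $G$ term by term with those of its covers. The tree-like terms add up to $v(G)\ln\Lambda_d(A)$. The terms that see a single cycle add up to the logarithm of a trace that is at least $1$. Every other term is paid for by a short cycle that it contains.

For the upper bound one expansion is not enough. A graph of large girth need not be an expander, and different patterns may occupy different parts of it. Instead we maximize an entropy functional over all subgraphs and all random colorings. The functional contains a small convex term, which forces the maximizer to satisfy a concentration inequality around every vertex. Concentration gives decay of correlations, and decay of correlations allows us to delete one more edge at a profit. So the maximizing subgraph has no edges, and for it the bound is trivial.

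\medskip
This paper is organized as follows. Section~\ref{warm} relates the norm $\kappa$ to dominant patterns. Section~\ref{covers} compares a graph with its covers, and Section~\ref{lower} proves the lower bounds. In Section~\ref{up} we prove Theorem~\ref{upper} and complete the proofs of the other theorems. Section~\ref{value} discusses the limit value, and Section~\ref{end} contains remarks and open problems.

\section{Warm-up: dominant patterns}\label{warm}

From now on $A$ is $q$-separated and $d\geq q^{C_0}$. We use without comment finitely many inequalities of the form $q^a(\ln d)^b\leq d^c$ with absolute constants $a,b,c>0$. They all hold if $C_0$ is large. Zero rows of $A$ and isolated vertices of $G$ may be deleted in all our theorems, so we assume that $A$ has no zero row. An unmarked norm is Euclidean.

A \emph{pattern} is a pair $(P,Q)$ of sets of colors such that $A=1$ on $P\times Q$. Let $\eta$ be the maximum of $|P||Q|$ over all patterns, and call a pattern \emph{dominant} if $|P||Q|=\eta$. Write
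$$P^*=\{y: A(x,y)=1\text{ for all }x\in P\}.$$
In a dominant pattern $Q=P^*$ and $P=Q^*$. In particular, for every $x\notin P$ there is a $y\in Q$ with $A(x,y)\leq1-1/q$.

Let $\tau=q^{-42}$. A color $x$ is \emph{heavy} for a probability vector $\alpha$ if $\alpha(x)\geq\tau$.

\begin{Lemma}\label{stab}
Suppose that the sets $P,Q$ of heavy colors of two probability vectors $\alpha,\beta$ form a pattern, and that
$$\Bigl(\sum_x\sqrt{\alpha(x)}\Bigr)\Bigl(\sum_y\sqrt{\beta(y)}\Bigr)\geq(1-q^{-20})\sqrt\eta.$$
Then $(P,Q)$ is dominant, and $0.99\leq|P|\alpha(x)\leq1.01$ for all $x\in P$. The same holds for $\beta$ on $Q$.
\end{Lemma}

\begin{proof}
Put $s=q^{-20}=q\sqrt\tau$. Then $\sum\sqrt\alpha\leq\sum_P\sqrt\alpha+s\leq(1+s)\sqrt{|P|}$, and similarly for $\beta$. Hence $|P||Q|\geq(1-6s)\eta>\eta-1$, so the pattern is dominant. The same inequalities now give $\sum_P\sqrt\alpha\geq(1-3s)\sqrt{|P|}$. So the unit vectors $\sqrt\alpha$ and $1_P/\sqrt{|P|}$ are at squared distance at most $6s$, which gives the claim.
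\end{proof}

Fix $f,g$ attaining the maximum $\kappa$, and put $a=f^{1/(d-1)}$ and $b=g^{1/(d-1)}$. Then $\pi=a^d$ and $\pi'=b^d$ are probability vectors. The equality case of H\"older's inequality gives
\begin{equation}\label{BP}
Ab^{d-1}=\kappa a,\qquad Aa^{d-1}=\kappa b.
\end{equation}
Testing the norm on a dominant pattern, we also get
\begin{equation}\label{kappa}
1\leq\eta^{1/d}\leq\kappa\leq\|f\|_1\|g\|_1\leq q^{2/d}.
\end{equation}

\begin{Lemma}\label{phase}
The heavy colors of $\pi,\pi'$ form a dominant pattern $(P,Q)$, and the conclusion of Lemma~\ref{stab} holds for them. For $x\notin P$ let $m_x=\frac1{|Q|}\sum_{y\in Q}A(x,y)$. Then for all $x\notin P$ and $x'\in P$,
$$a(x)\leq\Bigl(1-\frac1{2q^2}\Bigr)a(x')\qquad\text{and}\qquad\pi(x)\geq\frac{m_x^d}{2q}.$$
The same holds with the two sides exchanged.
\end{Lemma}

\begin{proof}
By \eqref{kappa}, $\sum_{x,y}(1-A(x,y))f(x)g(y)\leq q^{2/d}-1<\tau^2/q$. Since $f\geq\pi$ and $g\geq\pi'$, the heavy colors form a pattern. Jensen's inequality gives $\|f\|_1\leq(\sum\sqrt\pi)^{2/d}$, and likewise for $g$. So Lemma~\ref{stab} applies by \eqref{kappa}.

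The first inequality follows from
$$a(x)\leq(Ag)(x)\leq q^{1/d}-0.99q^{-2},\qquad a(x')\geq(0.99/q)^{1/d}.$$
Applied to $b$, it shows that $g\leq d^{-5}$ outside $Q$. Hence on $P$ the vector $Ag$ lies between $\sum_Qg$ and $(1+d^{-3})\sum_Qg$, and $a$ is constant on $P$ up to a factor $1+d^{-3}$. The same is true of $b$ on $Q$. Thus $g$ is constant on $Q$ up to a factor $1+2d^{-2}$. It follows that $a(x)\geq(1-3d^{-2})m_xa(x')$. Taking $d$-th powers gives the second inequality.
\end{proof}

This pattern $(P,Q)$ is fixed in Sections~\ref{covers} and~\ref{lower}. Let $m$ be the largest of the numbers $m_x$ on the two sides, with $m=0$ if there are none. Put
$$\rho=m^d,\qquad r=qm^{d-2}.$$
As $m\leq1-q^{-2}$, both $\rho$ and $r$ are at most $e^{-\sqrt d}$.

\section{Comparison with covering graphs}\label{covers}

Let $X$ be a graph and let $S$ be a finite set of its vertices. Let $X_S$ be the subgraph formed by $S$ and all edges meeting $S$, and let $\partial S=V(X_S)\setminus S$. We call $S$ \emph{linked} if $X_S$ is connected. If the degrees are at most $d$, then a vertex lies in at most $d^{4s}$ linked sets of size $s$. Indeed, such a set is the range of a walk of length less than $2s$ in the square of $X$.

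Suppose that each linked set has a weight $w(S)\geq0$. The weight of an arbitrary finite set is the product of the weights of its maximal linked subsets. Put
$$\Xi(U)=\sum_{S\subseteq U}w(S),\qquad\varphi(S)=\sum_{U\subseteq S}(-1)^{|S\setminus U|}\ln\Xi(U).$$
Then $\ln\Xi(U)=\sum_{S\subseteq U}\varphi(S)$, and $\varphi(S)=0$ unless $S$ is linked. The next lemma is a standard form of the cluster expansion \cite{KP}. The proof follows Dobrushin \cite{Do}.

\begin{Lemma}\label{cluster}
Let $X$ have maximum degree at most $d$, and let $\theta\leq d^{-8}$. If $w(S')\leq\theta^{|S'|}$ for all linked $S'\subseteq S$, then $|\varphi(S)|\leq(d^8\theta)^{|S|}$.
\end{Lemma}

\begin{proof}
First allow complex weights with $|w(S')|\leq d^{-7|S'|}$. We show by induction on $|U|$ that $|\Xi(U)/\Xi(U-v)-1|\leq d^{-2}$ for $v\in U$. We have
$$\Xi(U)-\Xi(U-v)=\sum_{S'}w(S')\,\Xi(U'),$$
where $S'$ runs over the linked subsets of $U$ containing $v$. Here $U'$ arises from $U$ by deleting the vertices within distance $2$ of $S'$, of which there are at most $(d^2+1)|S'|$. By induction $|\Xi(U')/\Xi(U-v)|\leq3^{|S'|}$. The claim follows from $\sum_{s\geq1}(3d^{-3})^s\leq d^{-2}$.

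Now multiply each given weight $w(S')$ by $\prod_{v\in S'}z_v$. On the polydisc $|z_v|\leq(d^7\theta)^{-1}$ the function $\varphi(S)$ is analytic and bounded by $4^{|S|}$. It vanishes if $z_v=0$ for some $v\in S$. The Schwarz lemma, applied in each variable, gives the bound.
\end{proof}

Let $X$ be $d$--regular and bipartite, possibly infinite. For a left vertex $v$ put $P_v=P$ and $a_v=a$. For a right vertex put $P_v=Q$ and $a_v=b$. A vertex $v$ is \emph{tame} in a coloring $\sigma$ if $\sigma_v\in P_v$, and \emph{wild} otherwise. For linked $S$ let
\begin{equation}\label{weight}
w(S)=\prod_{v\in V(X_S)}\frac1{|P_v|}\ \sum_\sigma\prod_{uv\in E(X_S)}A(\sigma_u,\sigma_v),
\end{equation}
where $\sigma$ runs over the colorings of $X_S$ whose set of wild vertices is $S$. For finite $X$ we have $Z(X,A)=\eta^{v(X)/2}\,\Xi(V(X))$.

Each vertex of $\partial S$ has a wild neighbor, so $w(S)\leq q^{|S|}m^{|\partial S|}$. Suppose that $X_S$ has at most one cycle. Then $S$ spans at most $|S|$ edges, and $|S|+|\partial S|\geq e(X_S)\geq(d-1)|S|$. In this case, therefore,
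\begin{equation}\label{expand}
|\partial S|\geq(d-2)|S|\qquad\text{and}\qquad w(S)\leq r^{|S|}.
\end{equation}
We now replace $w(S)$ by $\min(w(S),r^{|S|})$ for every linked $S$ with $|S|\geq3$. This can only decrease $\Xi$, and it changes nothing if $X$ has at most one cycle. Let $\varphi_X$ be the function $\varphi$ of these truncated weights. The number $\varphi_X(S)$ depends only on the bipartite graph $X_S$ and its subset $S$.

For the rest of this section let $G\in\mathcal{G}^b_d$ be connected. Write $G=\T/\Gamma$, where $\Gamma$ is the group of deck transformations. For a cycle $C$ of $G$, let $G_C=\T/\Gamma_C$ be the cover of $G$ that consists of $C$ with infinite trees attached. Here $\Gamma_C$ is the stabilizer in $\Gamma$ of a line of $\T$ lying over $C$, called the \emph{axis}. Both groups act freely on the edges and on the non-empty finite vertex sets of $\T$.

On $\T$ and $G_C$ certain sums of $\varphi$ can be computed exactly. Put
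$$\alpha_j=\sum_{x\in P}a(x)^{d-j},\qquad\beta_j=\sum_{y\in Q}b(y)^{d-j},$$
$$W(x,y)=\kappa^{-1}a(x)^{d/2-1}A(x,y)b(y)^{d/2-1},\qquad t_\ell=\operatorname{tr}(WW^T)^\ell.$$

\begin{Lemma}\label{exact}
If $Y$ is a finite subtree of $\T$, then
$$\sum_{S\cap V(Y)\neq\emptyset}\varphi_\T(S)=e(Y)\ln\kappa-\sum_{v\text{ left}}\ln\alpha_{\deg_Y(v)}-\sum_{v\text{ right}}\ln\beta_{\deg_Y(v)},$$
where $v$ runs over $V(Y)$. If $C$ has length $2\ell$, then
$$\sum_{S\cap V(C)\neq\emptyset}\varphi_{G_C}(S)=\ell\ln\frac{\kappa^2}{\alpha_2\beta_2}+\ln t_\ell.$$
\end{Lemma}

\begin{proof}
Let $X=\T$ in the first case, and let $X=G_C$, $Y=C$ in the second. Let $X'$ be the ball of radius $R$ around $Y$. Color $X'$ at random with edge weights $A$ and vertex weights $a_v^{d-\deg_{X'}(v)}$.

By \eqref{BP}, summing over the color of a leaf produces a factor $\kappa$ and the same kind of weights on the smaller graph. So the law of the coloring of $Y$ does not depend on $R$. The partition function of $Y$ is $\kappa^{e(Y)}$ in the first case and $\kappa^{2\ell}t_\ell$ in the second. Edges between tame vertices have weight $1$. Hence the right-hand sides in the lemma are equal to $-\ln\PP(\text{all vertices of }Y\text{ are tame})$.

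Define weights $w'$ on $X'$ as in \eqref{weight}, but include the vertex weights and replace $|P_v|$ by the total weight of $P_v$. The probability above is $\Xi'(V(X')\setminus V(Y))/\Xi'(V(X'))$. So its negative logarithm is the sum of $\varphi'(S)$ over the sets $S$ meeting $Y$.

Put $c=1-1/(2q^2)$. By Lemma~\ref{phase}, a wild vertex of degree $d-j$ contributes at most $qc^j$ to $w'(S)$, and a vertex of $\partial S$ contributes at most $c$. By \eqref{expand}, $w'(S)\leq(qc^{d-2})^{|S|}\leq d^{-20|S|}$. Lemma~\ref{cluster} shows that our sums converge absolutely, uniformly in $R$. For each fixed $S$ we have $\varphi'(S)=\varphi_X(S)$ once $R$ is large. Let $R\to\infty$.
\end{proof}

Let $X$ be $G$ or some $G_C$. The linked sets $S\subseteq V(X)$ for which $X_S$ is a tree correspond bijectively to the orbits of linked sets $\widetilde S\subseteq V(\T)$ for which $\T_{\widetilde S}$ maps injectively to $X$. Corresponding sets have the same value of $\varphi$. We collect what is left over.

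\begin{Def}
A \emph{term of the first kind} of $X$ is a linked set $S\subseteq V(X)$ such that $X_S$ contains a cycle. Its value is $\varphi_X(S)$, its size is $|S|$ and its base is $S$.

A \emph{term of the second kind} is the orbit, under the deck group of $\T\to X$, of a linked set $\widetilde S$ such that $\T_{\widetilde S}$ does not map injectively to $X$. Its value is $-\varphi_\T(\widetilde S)$, its size is $|\widetilde S|$ and its base is the image of $\widetilde S$ in $X$.

The \emph{support} of a term with base $S$ is $X_S$. Let $\cR(X)$ be the sum of the values of all terms of $X$.
\end{Def}

The support of a term is connected and contains a cycle, and the base meets all of its edges. In particular, the base of a term of $G_C$ meets $C$. So $\cR(G)$ and $\cR(G_C)$ converge absolutely.

\begin{Lemma}\label{compare}
We have $\ln Z(G,A)\geq v(G)\ln\Lambda_d(A)+\cR(G)$. If $C$ is a cycle of length $2\ell$, then $\cR(G_C)=\ln t_\ell$.
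\end{Lemma}

\begin{proof}
Let $v(G)=2n$. We have $\ln Z(G,A)\geq n\ln\eta+\Sigma+\cR(G)$, where $\Sigma$ is the sum of $\varphi_\T$ over all $\Gamma$-orbits of linked sets. Each $\T_S$ has one more vertex than it has edges. Choosing a lift of each vertex and each edge of $G$, we get
$$\Sigma=\sum_{v\in V(G)}\ \sum_{S:\,\tilde v\in V(\T_S)}\varphi_\T(S)-\sum_{e\in E(G)}\ \sum_{S:\,\tilde e\in E(\T_S)}\varphi_\T(S).$$
The inner sums are given by Lemma~\ref{exact}, with $Y$ a star or an edge. Hence
$$\Sigma=n\ln\frac{\kappa^d}{|P|\beta_1^d}+n\ln\frac{\kappa^d}{|Q|\alpha_1^d}-dn\ln\frac\kappa{\alpha_1\beta_1}=n\ln\frac{\kappa^d}\eta.$$
This proves the first statement.

Next, $\cR(G_C)$ is the sum of $\varphi_{G_C}$ over the sets meeting $C$, minus the sum of $\varphi_\T$ over the $\Gamma_C$-orbits of sets meeting the axis. Let $Y_k$ be a segment of the axis with $2\ell k$ vertices. The orbit of a linked set $S$ meeting the axis has $k+O(|S|)$ members that meet $Y_k$. So the sum over orbits equals
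$$\lim_{k\to\infty}\frac1k\sum_{S\cap V(Y_k)\neq\emptyset}\varphi_\T(S)=\ell\ln\frac{\kappa^2}{\alpha_2\beta_2}.$$
The second formula of Lemma~\ref{exact} finishes the proof.
\end{proof}

\section{Proofs of the lower bounds}\label{lower}

We may assume that $G$ is connected.

\begin{proof}[Proof of the lower bound in Theorem~\ref{conv}]
If $g(G)\geq6$, then every linked set $S$ has truncated weight at most $r^{|S|}$. Every term has size at least $g(G)/2$. By Lemma~\ref{cluster},
$$|\cR(G)|\leq2v(G)\sum_{s\geq g(G)/2}(d^{12}r)^s.$$
This is $o(v(G))$ as the girth tends to infinity. Apply Lemma~\ref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (c)]
Now $A$ is a graph. We prove that
\begin{equation}\label{goal}
\cR(G)\geq\sum_C\rho^{|C|}.
\end{equation}
By Lemma~\ref{compare} this gives (a). It also gives (c). Indeed, if $m=0$, then all neighbors of $P$ lie in $Q$ and all neighbors of $Q$ lie in $P$. Then $P\cup Q$ is a component of $A$, which is complete bipartite if $P\cap Q=\emptyset$ and complete with all loops otherwise. If $m>0$, then $m\geq1/q$ and $\rho\geq q^{-d}$.

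If $m=0$, all truncated weights vanish and \eqref{goal} is trivial. So let $m\geq1/q$, and note that $r\leq q^3\rho$. By symmetry we may assume that $m=m_{x_0}$ for a left color $x_0\notin P$.

\medskip\noindent\emph{Step 1: the gain from one cycle.}
By \eqref{BP}, $\sqrt\pi$ and $\sqrt{\pi'}$ form a pair of singular vectors of $W$ with singular value $1$. Choose $y\in Q$ with $A(x_0,y)=0$. The matrix $W-\sqrt\pi\sqrt{\pi'}^{\,T}$ has the entry $-\sqrt{\pi(x_0)\pi'(y)}$. By Lemma~\ref{phase}, $W$ therefore has a further singular value whose square is at least $\rho/(4q^2)$. So for a cycle of length $2\ell$,
\begin{equation}\label{gain}
\cR(G_C)=\ln t_\ell\geq\tfrac12\bigl(\rho/(4q^2)\bigr)^\ell.
\end{equation}

\medskip\noindent\emph{Step 2: sorting the terms.}
There are no terms of size $1$. The base of a term of size $2$ is a pair of vertices with at least two common neighbors. Let $\cR_2$ be the total value of these terms.

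A connected subgraph of $G$ whose only cycle is $C$ lifts isomorphically to $G_C$. The lift is the component of its preimage that contains the cycle. Hence the terms of $G$ whose support has $C$ as its only cycle correspond to the terms of $G_C$ whose support maps injectively to $G$. This correspondence is bijective and preserves values. The support of any other term of $G_C$ has an image in $G$ with at least two cycles. Therefore
\begin{equation}\label{split}
\cR(G)\geq\cR_2+\sum_{|C|\geq6}\cR(G_C)-\mathcal{E},
\end{equation}
where $\mathcal{E}$ is the sum of the absolute values of the following \emph{error terms}:
\begin{itemize}
\item the terms of $G$ of size at least $3$ whose support contains a $4$-cycle or at least two cycles;
\item the terms of the graphs $G_C$ with $|C|\geq6$ whose support does not map injectively to $G$.
\end{itemize}

Consider an error term of size $s$, so $s\geq3$. Let $Y$ be the image of its support in $G$, and let $2\ell$ be the girth of $Y$. We claim that
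\begin{equation}\label{size}
s\geq5\ell/4.
\end{equation}
This is clear for $\ell=2$. If $\ell\geq3$, then $Y$ has a connected subgraph $Y'$ with minimum degree at least $2$ and $e(Y')=v(Y')+1$. It consists of three paths with common endpoints, or it contains two edge-disjoint cycles. In both cases $e(Y')\geq3\ell$. The degrees in $Y'$ exceed $2$ by a total of $2$, and at most $s$ vertices meet all its edges. So $3\ell\leq2s+2$, which implies \eqref{size} since $s$ is an integer.

Next, for a vertex $v$ of $G$, at most $d^{7s}$ error terms of size $s$ have a base whose image in $G$ contains $v$. Among the terms of $G$ there are at most $2d^{4s}$. Each term of a graph $G_C$ is represented by a linked set $\widetilde S\subseteq V(\T)$ of size $s$ such that two vertices of $\T_{\widetilde S}$ are identified in $G_C$. For a term $S$ of the first kind, $\widetilde S$ is obtained by lifting $S$ along a spanning tree of the relation ``distance at most $2$''. After translating $\widetilde S$ and the axis by an element of $\Gamma$, we may assume that $\widetilde S$ contains a fixed lift of $v$. The two identified vertices determine a deck transformation, hence the axis and $C$. Together with $\widetilde S$ and the kind, they determine the term. This gives at most $2d^{4s}(d+1)^2s^2$ further terms.

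Call a pair of vertices of $G$ \emph{dense} if its weight exceeds $r^2$. Set aside the error terms of $G$ of the first kind that contain a dense pair. By Lemma~\ref{cluster}, every other error term of size $s$ has absolute value at most $(d^9\rho)^s$. Charge it to a shortest cycle of its graph $Y$. The image of the base meets this cycle. So a cycle of length $2\ell$ is charged at most
\begin{equation}\label{charge}
2\ell\sum_{s\geq5\ell/4}(d^{16}\rho)^s\leq\rho^{6\ell/5}.
\end{equation}

\medskip\noindent\emph{Step 3: pairs and $4$-cycles.}
Consider two left vertices with $k\geq1$ common neighbors. Right vertices are treated in the same way. For the colors $x\notin P$ with $m_x>0$ put $\rho_x=m_x^d/|P|$ and $h_x(y)=A(x,y)/m_x-1$. Take inner products with respect to the uniform measure on $Q$. A single vertex has weight $z=\sum_x\rho_x$. The pair has weight
$$w_k=\sum_{x,x'}\rho_x\rho_{x'}\bigl(1+\langle h_x,h_{x'}\rangle\bigr)^k=\sum_{j=0}^k\binom kjD_j,\qquad D_j=\Bigl\|\sum_x\rho_xh_x^{\otimes j}\Bigr\|^2\geq0.$$
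Let $M_k=\sum_{j\geq2}\binom kjD_j$. We have $D_0=z^2$ and $w_k\leq q^2\rho$. Since $D_0+D_1=w_1\leq r^2$, we also have $w_k\leq dr^2+M_k$.

Put $\xi_k=(w_k-z^2)/(1+z)^2$. If $k\geq2$, the pair is the base of one term of the first kind and of $k$ terms of size $2$ of the second kind. Their total value is
$$\ln(1+\xi_k)-k\ln(1+\xi_1)\geq\xi_k-\xi_k^2-k\xi_1\geq\frac{M_k}{(1+z)^2}-w_k^2.$$
Charge each term that was set aside to a pair of largest weight in it. This pair is dense, so it has $k\geq2$ common neighbors. Lemma~\ref{cluster} applies with $\theta=\sqrt{w_k}$, so the pair is charged at most
$$\sum_{s\geq3}(d^{12}\sqrt{w_k})^s\leq\rho^{0.4}w_k.$$
Thus the net contribution of any pair with $k\geq2$ is at least
$$\frac{M_k}{(1+z)^2}-2\rho^{0.4}(dr^2+M_k)\geq\frac12\binom k2D_2-\rho^{2.3}.$$

Such a pair is a diagonal of $\binom k2$ four-cycles, and each $4$-cycle has one diagonal on each side. On the left side,
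$$D_2=\sum_{x,x'}\rho_x\rho_{x'}\langle h_x,h_{x'}\rangle^2\geq\rho_{x_0}^2(1/m-1)^2\geq\rho^2/q^4,$$
since $m\leq1-1/q$ for a graph. Combining this with \eqref{gain}, \eqref{split} and \eqref{charge}, we get
$$\cR(G)\geq\sum_{|C|=4}\Bigl(\frac{\rho^2}{2q^4}-2\rho^{2.3}-\rho^{2.4}\Bigr)+\sum_{|C|=2\ell\geq6}\Bigl(\frac12\Bigl(\frac\rho{4q^2}\Bigr)^\ell-\rho^{6\ell/5}\Bigr).$$
As $\rho\leq e^{-\sqrt d}$, each summand is at least $\rho^{|C|}$. This proves \eqref{goal}.
\end{proof}

\section{Proof of the upper bound}\label{up}

In this section no pattern is fixed in advance. We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy.

\subsection{The inequality for one edge.}
For a pair of random colors $(X,Y)$ with marginals $\alpha,\beta$ let
$$c(X,Y)=\E\ln\frac{A(X,Y)}\kappa+\frac{H(\alpha)+H(\beta)}d.$$
Let $B\alpha$ be the probability vector proportional to $(A\alpha^{1/d'})^d$. The map $B$ is continuous, because $A$ has no zero row.

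\begin{Lemma}\label{edge}
We have $c(X,Y)\leq I(X;Y)-\frac1{2d}\|\beta-B\alpha\|^2$.
\end{Lemma}

\begin{proof}
Let $u=\alpha^{1/d'}$. Then $\|Au\|_d\leq\kappa$. Jensen's inequality, applied for each value of $Y$, gives
$$H(X\mid Y)+\E\ln\bigl(A(X,Y)u(X)\bigr)\leq\E\ln(Au)(Y)=\ln\|Au\|_d-\frac{H(\beta)+\KL(\beta\|B\alpha)}d.$$
Here $\E\ln u(X)=-(1-1/d)H(\alpha)$. Rearrange and use Pinsker's inequality.
\end{proof}

\subsection{An extremal subgraph.}
Put $\omega=q^{-25}$ and $K=3\ln q$, and fix $0<\eps\leq\omega/d$. We will choose a large integer $R$ in terms of $A,q,d,\eps$. We then assume that the girth of $G$ is large in terms of $R$ and $\eps$.

Let $F\subseteq E(G)$, and let $\mu$ be the law of a random coloring $\sigma$ of $V(G)$, with marginals $p=(p_v)$. Define
\begin{align*}
L(F,\mu)&=H(\mu)-\sum_vH(p_v)+\sum_{uv\in F}c(\sigma_u,\sigma_v),\\
\cD_F(p)&=\frac\omega d\sum_u\min_{\zeta}\sum_{v:\,uv\in F}\|p_v-\zeta\|^2,\\
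J(F,\mu)&=L(F,\mu)+\cD_F(p)+\eps\sum_v\|p_v\|^2-\eps|F|.
\end{align*}
The minimum is over all real vectors $\zeta$, so $\cD_F$ is a positive semidefinite quadratic form. Let $\delta_F(p)$ be the largest value of $\|p_v-p_{v'}\|^2$ over pairs with a common neighbor in $F$, or $0$ if there is no such pair. Note that $\delta_F(p)\leq2$. A \emph{leaf} of $F$ is a vertex of degree $1$.

\begin{Lemma}\label{prune}
Let $F$ have $j$ leaves, and let $F^\circ$ arise from $F$ by repeatedly deleting edges at leaves. For every $\mu$ there is a $\mu^\circ$ such that
$$L(F^\circ,\mu^\circ)\geq L(F,\mu),\qquad J(F^\circ,\mu^\circ)\geq J(F,\mu)-j\omega\delta_F(p)/d.$$
\end{Lemma}

\begin{proof}
When we delete an edge $uv$ at a leaf $v$, we replace $\sigma_v$ by an independent copy. This preserves the marginals and the laws on the remaining edges. It raises the entropy by at least $I(\sigma_u;\sigma_v)$. By Lemma~\ref{edge}, used in both directions, $L$ grows by at least
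$$\frac1{4d}\bigl(\|p_v-Bp_u\|^2+\|p_u-Bp_v\|^2\bigr).$$
If a vertex $u$ loses all its edges, these gains cover its term in $\cD_F$, as the choice $\zeta=Bp_u$ shows. If $u$ keeps some edges, its term drops by at most $\omega\delta_F(p)/d$ for each lost edge, as we see by choosing $\zeta$ to be the mean over the remaining neighbors. Each edge lost in this way leads into its own pendant tree, which contains a leaf of $F$.
\end{proof}

Fix a pair $(F,\mu)$ that maximizes $J$ among the pairs in which $F$ has no leaves. It exists by upper semicontinuity, and its value is finite. Our goal is to prove that $F=\emptyset$. From now on the degrees $d_v$, neighbors and distances refer to $F$.

Put $\Psi(p)=\cD_F(p)+\eps\sum_v\|p_v\|^2$. Suppose that $F'$ arises from $F$ by deleting $k$ edges, and let $\mu'$ be any law, with marginals $p'$. Then $F'$ has at most $2k$ leaves, and $\cD_{F'}(p')\geq\cD_F(p')-2k\omega\delta_F(p')/d$. So Lemma~\ref{prune} and maximality give
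\begin{equation}\label{star}
L(F',\mu')+\Psi(p')+\eps k\leq L(F,\mu)+\Psi(p)+4k\omega\delta_F(p')/d.
\end{equation}

Let $h_v$ be the gradient of $\Psi$ at $p$ with respect to $p_v$, and define vertex weights
$$\nu_v(x)=p_v(x)^{1-d_v/d}e^{h_v(x)},$$
with $0^0=1$. If $d_v>0$, then $|h_v(x)|\leq4\omega d_v/d$. For $F'\subseteq F$ let $\mu_{F'}$ be the law proportional to
$$\prod_v\nu_v(\sigma_v)\prod_{uv\in F'}A(\sigma_u,\sigma_v),$$
and let $Z_{F'}$ be its normalizing constant. The weights $\nu_v$ are the same for all $F'$.

\begin{Lemma}\label{max}
The maximizer has the following properties.

\noindent(a) We have $\mu=\mu_F$.

\noindent(b) If $F'$ arises from $F$ by deleting $k$ edges, then $Z_{F'}\leq e^{Kk/d}Z_F$. Consequently $\mu\leq e^{Kk/d}\mu_{F'}$ pointwise, and the total variation distance of the two laws is at most $Kk/d$.

\noindent(c) If $uv\in F$, then $H(p_u)+H(p_v)\geq\ln\eta-8\omega$ and $\mu\bigl(A(\sigma_u,\sigma_v)<1\bigr)\leq qK/d$.

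\noindent(d) Let $U$ be a set of vertices within distance $R+1$ of some vertex. Let $\mathcal{A}$ be an event of positive probability, and let $p'$ be the marginals of $\mu$ conditioned on $\mathcal{A}$. Then
$$\mu(\mathcal{A})\leq\exp\Bigl(-\frac\omega5\sum_{v\in U}\|p'_v-p_v\|^2\Bigr).$$
\end{Lemma}

\begin{proof}
Let $F'\subseteq F$, and let $\mu'$ be absolutely continuous with respect to $\mu_{F'}$. Expanding the quadratic form $\Psi$ around $p$, we obtain
\begin{equation}\label{identity}
\begin{split}
L(F',\mu')+\Psi(p')={}&c_0+\ln Z_{F'}-\KL(\mu'\|\mu_{F'})+\mathcal{B}(p')\\
&-\frac1d\sum_{uv\in F\setminus F'}\bigl(H(p'_u)+H(p'_v)\bigr).
\end{split}
\end{equation}
Here $c_0$ does not depend on $F'$ or $\mu'$, and
$$\mathcal{B}(p')=\Psi(p'-p)+\sum_{v:\,d_v<d}(1-d_v/d)\KL(p'_v\|p_v)\geq0.$$
Take $F'=F$ and compare $\mu'=\mu$ with $\mu'=\mu_F$. Maximality gives $\KL(\mu\|\mu_F)=0$, which is (a). In particular $L(F,\mu)+\Psi(p)=c_0+\ln Z_F$.

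Taking $\mu'=\mu_{F'}$ in \eqref{star} and \eqref{identity} gives $\ln(Z_{F'}/Z_F)\leq k(2\ln q+8\omega)/d$. Since $A\leq1$, this proves (b).

Taking $k=1$ and $\mu'=\mu$ in \eqref{star} gives $c(\sigma_u,\sigma_v)\geq-8\omega/d$. This implies (c), by \eqref{kappa} and because $-\ln A\geq1/q$ wherever $A<1$.

For (d) let $\mu'=\mu(\,\cdot\mid\mathcal{A})$ and $x=p'-p$. Maximality and \eqref{identity} give
$$-\ln\mu(\mathcal{A})=\KL(\mu'\|\mu)\geq\mathcal{B}(p').$$
Let $U$ lie within distance $R+1$ of a vertex $o$, and put
$$\theta_v=\min\bigl(1,2^{(R+1-\operatorname{dist}(o,v))/2}\bigr).$$
Choose $R'$, depending only on $R$ and $\eps$, such that $\theta_v\leq\eps$ at distance at least $R'-1$. By the girth assumption the ball of radius $R'+2$ around $o$ is a tree, which we root at $o$.

Let $\operatorname{dist}(o,v)\leq R'$. The vertex $v$ has at least $d_v-1$ children. Each child $u$ has a child $v'$, because $F$ has no leaves. The minimum belonging to $u$ in $\cD_F(x)$ is at least
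$$\tfrac12\|x_v-x_{v'}\|^2\geq\theta_v\bigl(\tfrac14\|x_v\|^2-\tfrac12\|x_{v'}\|^2\bigr).$$
Each vertex occurs at most once as $v'$, and $\theta_v\leq2\theta_{v'}$. The negative terms with $v'$ beyond distance $R'$ are absorbed by $\eps\sum_v\|x_v\|^2$. By Pinsker's inequality we conclude that
$$\mathcal{B}(p')\geq\sum_{\operatorname{dist}(o,v)\leq R'}\theta_v\Bigl(\frac{\omega(d_v-5)}{4d}+\frac{d-d_v}{2d}\Bigr)\|x_v\|^2\geq\frac\omega5\sum_{v\in U}\|x_v\|^2.\qedhere$$
\end{proof}

\subsection{The maximizer follows dominant patterns.}
Let $P_v$ now denote the set of heavy colors of $p_v$. As before, $v$ is tame if $\sigma_v\in P_v$ and wild otherwise. An edge $uv\in F$ is \emph{good} if $(P_u,P_v)$ is a pattern, and \emph{bad} otherwise.

Every probability vector satisfies $\sum\sqrt\alpha\geq e^{H(\alpha)/2}$. So by Lemma~\ref{max}(c), Lemma~\ref{stab} applies to the two marginals of a good edge. In particular its pattern is dominant, and $P_u=P_v^*$.

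Call a vertex $v$ \emph{small} if $0<d_v<\sqrt d$, and \emph{big} if $d_v\geq\sqrt d$.

\begin{Lemma}\label{few}
All edges at a small vertex are good. At most $d^{1/10}$ edges at a big vertex are bad.
\end{Lemma}

\begin{proof}
If $uv$ is bad, then there are $x\in P_u$ and $y\in P_v$ with $A(x,y)<1$. By Lemma~\ref{max}(c),
\begin{equation}\label{rare}
\mu(\sigma_u=x,\ \sigma_v=y)\leq qK/d.
\end{equation}
Let $v$ be small, and delete all edges at $v$. By Lemma~\ref{max}(b), $\mu$ is within total variation distance $K/\sqrt d$ of a law under which $\sigma_u$ and $\sigma_v$ are independent. So the left side of \eqref{rare} is at least $\tau^2/2$, a contradiction.

For any $v$, \eqref{rare} shows that conditioning on $\sigma_v=y$ changes $p_u$ by at least $\tau/2$. By Lemma~\ref{max}(d), each $y\in P_v$ does this for at most $20\ln(1/\tau)/(\omega\tau^2)$ neighbors $u$. Sum over $y$.
\end{proof}

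Thus every non-isolated vertex $v$ lies on a good edge. So $(P_v,P_v^*)$ is dominant, $p_v\geq0.99/q$ on $P_v$, and
\begin{equation}\label{flat}
\nu_v(x)\leq1.03\,\nu_v(x')\qquad\text{for all colors $x$ and all }x'\in P_v.
\end{equation}

\begin{Lemma}\label{peierls}
Consider $k$ non-isolated vertices in a ball of radius $R$, at pairwise distance at least $3$. The probability that all of them are wild is at most $\exp(-kd^{1/3})$.
\end{Lemma}

\begin{proof}
We first show that wild colors have very small weight at a small vertex $v$. Let $F'$ arise by deleting the edges at $v$, and put
$$z(x)=\E_{\mu_{F'}}\prod_{u:\,uv\in F}A(x,\sigma_u)\leq1.$$
Then $p_v$ is proportional to $\nu_vz$. The average of $z$ with weights $\nu_v$ is $Z_F/Z_{F'}\geq1-K/\sqrt d$. So \eqref{flat} gives $z(x')\geq1-2qK/\sqrt d$ for $x'\in P_v$.

Let $x\notin P_v$. Choose $y\in P_v^*$ with $A(x,y)\leq1-1/q$, and choose a neighbor $u$ of $v$. The edge $uv$ is good, so $\mu_{F'}(\sigma_u=y)\geq0.9/q$. Hence $z(x)\leq1-0.9/q^2$. If $p_v(x)>0$, the definition of $\nu_v$ now yields
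$$\frac{p_v(x)}{p_v(x')}=\Bigl(e^{h_v(x)-h_v(x')}\frac{z(x)}{z(x')}\Bigr)^{d/d_v}\leq e^{8\omega}(1-0.8/q^2)^{\sqrt d}.$$
It follows that $\nu_v(x)\leq\exp(-d^{0.45})\nu_v(x')$. This also holds if $p_v(x)=0$.

Every wild vertex $v$ is of at least one of the following types.
\begin{enumerate}
\item It is small and wild.
\item It is big, and some $y\in P_v^*$ appears on fewer than $d_v/(2q)$ of its neighbors.
\item It is big, and at least $d_v/(2q)$ of its edges have weight at most $1-1/q$.
\end{enumerate}
Fix $j$ of our $k$ vertices. Their neighborhoods are disjoint. We bound the probability that they all have a given type.

For type (1), delete their edges and use Lemma~\ref{max}(b). The probability is at most $(e^Kq\exp(-d^{0.45}))^j$.

For type (3), delete the same edges. This multiplies the weight of each coloring in the event by at least $\exp(j\sqrt d/(2q^2))$. So the probability is at most $\exp(jK-j\sqrt d/(2q^2))$.

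For type (2), fix the color $y$ at each of the $j$ vertices, and condition on the resulting event. By Lemma~\ref{few}, the expected number of neighbors of $v$ with color $y$ is at least $0.9d_v/q$ before the conditioning. Afterwards it is at most $0.5d_v/q$. By the Cauchy--Schwarz inequality, the sum of $\|p'_u-p_u\|^2$ over the neighbors $u$ of $v$ is at least $0.16d_v/q^2$. By Lemma~\ref{max}(d), the probability is at most $(q\exp(-\omega\sqrt d/(40q^2)))^j$.

All three bounds are at most $\exp(-jd^{0.4})$. If all $k$ vertices are wild, then at least $k/3$ of them have the same type. So the probability in the lemma is at most $3^k\exp(-kd^{0.4}/3)\leq\exp(-kd^{1/3})$.
\end{proof}

\begin{Lemma}\label{good}
All edges of $F$ are good.
\end{Lemma}

\begin{proof}
Let $uv$ be bad, with $x\in P_u$, $y\in P_v$ and $A(x,y)\leq1-1/q$. Let $F'$ arise by deleting all bad edges at $v$. By Lemma~\ref{peierls}, with probability at least $0.9/q$ we have $\sigma_u=x$, and $v$ and all its neighbors are tame.

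In such a coloring change the color of $v$ to $y$. This map is at most $q$-to-one. The good edges at $v$ keep weight $1$. So by \eqref{flat}, the $F'$-weight of the new coloring is at least $0.9$ times the $F$-weight of the old one. The $F$-weight of the new coloring is at most $1-1/q$ times its $F'$-weight. Hence $Z_{F'}-Z_F\geq0.8q^{-3}Z_F$.

On the other hand, Lemmas~\ref{max}(b) and~\ref{few} give $Z_{F'}\leq\exp(Kd^{-0.9})Z_F$. This is a contradiction.
\end{proof}

The next proof uses the swapping of two independent samples, an idea from the disagreement method of J.~van den Berg \cite{vdB}.

\begin{Lemma}\label{decay}
Let $v$ be non-isolated, and let $\xi$ be the restriction of $\sigma$ to a set of vertices at distance more than $R$ from $v$. Let $p_v^\xi$ be the conditional law of $\sigma_v$ given $\xi$. Then
$$\E\|p_v^\xi-p_v\|_1\leq2(4d)^R\exp(-Rd^{1/3}/8)\leq2^{-R}.$$
\end{Lemma}

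\begin{proof}
Let $\sigma,\sigma'$ be independent samples from $\mu$. Call an edge of $F$ \emph{open} if one of its endpoints is wild in $\sigma$ or in $\sigma'$. Exchange $\sigma$ and $\sigma'$ on the open cluster of $v$.

The exchange does not alter the set of open edges, so it is an involution. An edge leaving the cluster has tame endpoints in both samples. By Lemma~\ref{good} it has weight $1$ in both samples, before and after the exchange. So the exchange preserves $\mu\otimes\mu$.

If the cluster stays within distance $R$ of $v$, the exchange turns $(\sigma_v,\xi)$ into $(\sigma'_v,\xi)$. Hence the left side in the lemma is at most twice the probability that an open path of length $R$ starts at $v$.

On such a path take every fourth edge, and choose for each an endpoint and a sample in which it is wild. There are at most $(4d)^R$ choices in all, including the path. The chosen vertices are at pairwise distance at least $3$, and at least $R/8$ of them are wild in the same sample. Apply Lemma~\ref{peierls}.
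\end{proof}

\subsection{Deleting one more edge.}

\begin{proof}[Proof of Theorem~\ref{upper}]
Suppose that $F\neq\emptyset$. Choose an ordered pair $(u,v)$ with $uv\in F$ that maximizes
$$\Delta=\|p_v-Bp_u\|^2.$$
The triangle inequality gives $\delta_F(p)\leq4\Delta$.

Let $F'=F-uv$, and let $U_u,U_v$ be the balls of radius $R$ around $u$ and $v$ in $F'$. By the girth assumption they are disjoint, and no edge of $F'$ joins them. Let $\xi$ be the coloring outside $U_u\cup U_v$.

Define $\mu'$ as follows. Sample $\xi$ from $\mu$, and then color $U_u$ and $U_v$ independently, each according to its conditional law given $\xi$. This preserves all marginals and the laws on all edges of $F'$. It raises the entropy by
$$I(\sigma_{U_u};\sigma_{U_v}\mid\xi)\geq I(\sigma_u;\sigma_v\mid\xi).$$
So \eqref{star} gives
$$I(\sigma_u;\sigma_v\mid\xi)-c(\sigma_u,\sigma_v)+\eps\leq16\omega\Delta/d.$$

Now apply Lemma~\ref{edge} for each value of $\xi$ and average. By Lemma~\ref{decay} and the uniform continuity of $H$ and $B$, we may replace $p_u^\xi,p_v^\xi$ by $p_u,p_v$ at a cost that tends to $0$ as $R\to\infty$, uniformly in $G$. Choose $R$ so that this cost is at most $\eps/2$. Then
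$$I(\sigma_u;\sigma_v\mid\xi)-c(\sigma_u,\sigma_v)\geq\Delta/(2d)-\eps/2.$$
Since $16\omega<1/2$, the last two inequalities contradict each other. Hence $F=\emptyset$. By subadditivity of entropy, the maximum of $J$ is then at most $\eps v(G)$.

Finally, let $\mu_G$ be the law proportional to $\prod_{uv\in E(G)}A(\sigma_u,\sigma_v)$. By the first inequality of Lemma~\ref{prune},
$$L(E(G),\mu_G)\leq\eps\bigl(v(G)+e(G)\bigr)\leq\eps(d+1)v(G).$$
On the other hand, with entropies taken under $\mu_G$,
$$\ln Z(G,A)=L(E(G),\mu_G)+e(G)\ln\kappa+\sum_v\Bigl(1-\frac{\deg_G(v)}d\Bigr)H(\sigma_v).$$
As $H(\sigma_v)\leq\ln q$ and $\eps$ was arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{conv} and~\ref{main}(b)]
The lower bounds were proved in Section~\ref{lower}. Let $(G_i)$ be $d$--regular of essentially large girth, and let $\eps>0$. By deleting $o(v(G_i))$ edges we reach the girth required in Theorem~\ref{upper}. This does not decrease $Z$, since $A\leq1$. Therefore
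$$\limsup_{i\to\infty}\frac{\ln Z(G_i,A)}{v(G_i)}\leq\frac d2\ln\kappa+\eps=\ln\Lambda_d(A)+\eps.\qedhere$$
\end{proof}

\section{The limit value and Sidorenko's inequality}\label{value}

\subsection{Sidorenko's inequality.}
Let $A$ be a graph on exactly $q$ vertices, and let $d\geq q^{C_0}$. Use constant vectors in the definition of $\kappa$. Theorem~\ref{main}(a) then shows that every $G\in\mathcal{G}^b_d$ satisfies
$$\hom(G,A)\geq q^{v(G)}\Bigl(\frac{\hom(K_2,A)}{q^2}\Bigr)^{e(G)}.$$
A counterexample to Sidorenko's conjecture was announced in \cite{OAI}. Our result shows that a $d$--regular bipartite graph can violate the inequality only for targets with more than $d^{1/C_0}$ vertices, however large or irregularly connected the graph itself is.

\subsection{Case study: proper colorings.}
The computation of $\Sigma$ in Lemma~\ref{compare} gives a convergent series for the limit value. For a fixed graph $A$ and $d\to\infty$, its terms of size one give
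$$\ln\Lambda_d(A)=\frac12\ln\eta+\frac1{2|P|}\sum_{x\notin P}m_x^d+\frac1{2|Q|}\sum_{y\notin Q}m_y^d+O(d^{24}\rho^2),$$
where $m_y$ denotes the average of $A(\cdot,y)$ over $P$. For example, let $A=K_q$ with $q\geq4$ even. A dominant pattern splits the colors into two halves, and so
$$\inf_{G\in\mathcal{G}^b_d}\hom(G,K_q)^{1/v(G)}=\frac q2\exp\Bigl((1+o(1))\Bigl(1-\frac2q\Bigr)^d\Bigr).$$
This is the large degree counterpart of Theorem~\ref{known}.

\section{Concluding remarks and open problems}\label{end}

\subsection{Concluding remarks.}
Together with the theorem of Galvin and Tetali, Theorem~\ref{main} identifies both extremes. For every graph $A$ on at most $q$ vertices with an edge, every $d\geq q^{C_0}$ and every $G\in\mathcal{G}^b_d$,
$$\Lambda_d(A)\leq\hom(G,A)^{1/v(G)}\leq\hom(K_{d,d},A)^{1/(2d)},$$
and neither bound can be improved. Theorems~\ref{conv} and~\ref{upper} also show that, in this range, bipartite graphs asymptotically maximize $Z(G,A)^{1/v(G)}$ among all $d$--regular graphs of large girth.

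\subsection{Open problems.}
The main remaining question is whether the degree has to be large.

\begin{Prob}
Does the limit \eqref{limit} equal $\Lambda_d(A)$ for every $A$ and every $d\geq3$?
\end{Prob}

The exact inequality of Theorem~\ref{main}(a) used that the row of the likeliest wild color is not constant on $Q$. This is automatic for graphs when $m>0$, but it can fail for weighted targets.

\begin{Prob}
Let $A$ be $q$-separated and let $d$ be large. Is $Z(G,A)\geq\Lambda_d(A)^{v(G)}$ for every $G\in\mathcal{G}^b_d$?
\end{Prob}

\end{document}
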